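\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\title{Lifetime of $\mathbb Z(2)$ multi-kink configurations\\ with any number of kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we determine how long a chain of $N$ widely separated $\mathbb Z(2)$ kinks and anti-kinks survives. We first prove that the field follows the attractive Toda lattice until its first collision, with errors that are exponentially small in the spacing and independent of $N$. We then treat chains released from rest. An equally spaced $\phi^4$ chain with spacing $L$ and meson mass $m$ first collides at an end, at a time asymptotic to $\theta_Ne^{mL/2}/(\sqrt{12}\,m)$. Here $\theta_N$ is explicit and tends to half the first positive zero of the Bessel function $J_1$. For unequal spacings we prove a sharp upper bound on the lifetime and find the longest-lived chain of a given length.
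\end{abstract}

\section{Introduction}

Kinks describe domain walls in magnets, defects in polymers and many other interfaces between degenerate ground states. In such systems they usually occur in large numbers. A kink and a neighbouring anti-kink attract each other with a force that decays exponentially with their distance \cite{Manton,Vachaspati}. Mandal \cite{Mandal} computed this force in the additive and product ansatz and observed that it cancels in the interior of an equally spaced chain. On this basis he argued qualitatively that such a chain is destroyed starting from its ends. He, Jiang and Liu \cite{HJL} noted, by a formal calculation, that the leading forces define a Toda lattice.

The rigorous theory concerns a fixed number of kinks. Jendrej, Kowalczyk and Lawrie \cite{JKL} treated a slow kink--anti-kink pair, and Chen and Jendrej \cite{CJ} constructed multi-kinks with distinct velocities. The work closest to ours is that of Jendrej and Lawrie \cite{JL1,JL2}. They justified the attractive Toda system for fixed $N$ and used it to classify kink clusters, which separate forever with vanishing speed. Their constants depend on $N$, and they measure radiation by its total energy, which grows with $N$. Infinite soliton trains are known at large relative speeds \cite{LLT} and in dissipative equations \cite{ZM}. Neither setting covers slow kinks in a conservative field theory.

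In this article we prove the Toda law with constants independent of $N$, up to the first collision, and we compute the collision time. The result applies to chains of positive density and arbitrarily large total energy. For fixed $N$ the leading-order law is that of \cite{JL1,JL2}. What is new is the uniformity in $N$, with exponentially small errors, and the lifetime formulas and bounds.

There are two difficulties. In units where the meson mass is one, the chain lives for a time of order $e^{L/2}$, so each kink receives radiation from exponentially many others. Also, the forces grow by an exponentially large factor before the collision, and a plain Gronwall estimate breaks down. We handle both with a weighted energy whose window shrinks as the collision approaches. The rate at which it must shrink comes from a bound on Toda blow-up that is independent of $N$.

Several tools are borrowed. The modulation method follows \cite{JKL,JL1}, and the local momentum correction to the energy follows \cite{MMT}. The determinant solution of the Toda lattice is classical \cite{Moser,KY}. Our maximum principles adapt ideas of Ahlfors, Keller and Osserman \cite{Ahlfors,KO}; related arguments for elliptic Toda systems appear in \cite{DL,LM}.

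\section{Kinks in $1+1$ dimensions}

\subsection{Brief review}

We study
\begin{equation}\label{field}
\phi_{tt}-\phi_{xx}+U'(\phi)=0,
\end{equation}
where $U\ge0$ is smooth and even, $U>0$ on $(-1,1)$, $U(\pm1)=0$ and $U''(\pm1)=1$. The kink $H$ is the odd solution of $H'=\sqrt{2U(H)}$, and its mass is $M=\int H'^2$. There is a constant $\kappa>0$ such that
\[
H(x)=1-\kappa e^{-x}+O(e^{-2x})\qquad (x\to+\infty),
\]
and this expansion may be differentiated twice \cite[Proposition 2.1]{JKL}. We put $\nu=2\kappa^2/M$.

The potential $\frac\lambda4(\phi^2-\eta^2)^2$ of \cite{Mandal} takes this form when $\phi$ is measured in units of $\eta$, and $x,t$ in units of $1/m$, where $m^2=2\lambda\eta^2$. Then
\[
U=\tfrac18(1-\phi^2)^2,\qquad H=\tanh(x/2),\qquad \kappa=2,\qquad M=\tfrac23,\qquad \nu=12.
\]

The operator $-\partial_x^2+U''(H)$ has the positive zero mode $H'$ and essential spectrum $[1,\infty)$. Hence, with $\la\cdot,\cdot\ra$ the $L^2$ product,
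\begin{equation}\label{gap}
\int\big(f_x^2+U''(H)f^2\big)\ge c\|f\|_{H^1}^2-C\la f,H'\ra^2 .
\end{equation}

\subsection{Multi-kink configurations}

For $a_1<\dots<a_N$ put $\sigma_k=(-1)^{k+1}$, $H_k=\sigma_kH(x-a_k)$ and $Q_k=\partial_xH_k$. The additive ansatz is
\[
\Phi_a=-1+\sum_{k=1}^N(H_k+\sigma_k).
\]
We call $y_k=a_{k+1}-a_k$ the gaps, and we write $B_k=\nu e^{-y_k}$ and $B_0=B_N=0$.

We start from positions $a^0$ with gaps $y_k^0\ge L$ and from velocities $v_k$ with
\[
|v_k|\le\eps,\qquad \eps:=\sqrt\nu\,e^{-L/2}.
\]
The initial data are
\begin{equation}\label{data}
\phi(0)=\Phi_{a^0}+g^0,\qquad \phi_t(0)=-\sum_k v_kQ_k+g^1,\qquad \|g^0\|_{W^{1,\infty}}+\|g^1\|_\infty\le K\eps^2,
\end{equation}
with $(g^0,g^1)\in H^2\times H^1$. The bound is pointwise, so the energy of the perturbation may grow with $N$. It includes the product ansatz $-\prod_k(-H(x-a_k^0))$, which differs from $\Phi_{a^0}$ only by products of tails. We say that the chain is \emph{released from rest} if $v=0$.

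The attractive Toda lattice is
\begin{equation}\label{toda}
\tilde a_k''=\nu e^{-(\tilde a_{k+1}-\tilde a_k)}-\nu e^{-(\tilde a_k-\tilde a_{k-1})},\qquad \tilde a(0)=a^0,\quad \tilde a'(0)=v,
\end{equation}
with the missing terms omitted at the ends. We denote its maximal time of existence by $\theta/\eps$, where $\theta\in(0,\infty]$. The number $\theta$ depends only on
\[
\beta_k=e^{-(y_k^0-L)}\in(0,1],\qquad \gamma_k=(v_k-v_{k+1})/\eps\in[-2,2].
\]

\subsection{Results}

We say that a collision occurs when a gap has shrunk to $D$. Here $D$ is a large number of kink widths, which may be kept fixed as $L\to\infty$.

\begin{theorem}\label{T1}
Let $S,K\ge1$. There are $C,c,D_0>0$, depending only on $U,S,K$, with the following property. For every $N\ge2$, $D\ge D_0$, $L\ge2D$ and all data \eqref{data}, there are a time $T\in(0,S/\eps]$ and positions $a_k\in C^2([0,T])$ such that:
\begin{enumerate}
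\item[(a)] All gaps exceed $D$ for $t<T$. Either $T=S/\eps$, or some gap equals $D$ at $t=T$.
\item[(b)] With $R(t)=(T-t+e^{D/2})^{-1}$, we have on $[0,T]$
\begin{equation}\label{law}
\|\phi(t)-\Phi_{a(t)}\|_\infty\le CR^{3/2},\qquad \max_k|a_k''-B_k+B_{k-1}|\le CR^{5/2}.
\end{equation}
\item[(c)] We have
\[
|\eps T-\min(\theta,S)|\le Ce^{-cL}.
\]
Moreover $\max_k|a_k(t)-\tilde a_k(t)|\le Ce^{-cL}$ whenever $\eps t\le\min(\theta,S)-Ce^{-cL}$.
\end{enumerate}
\end{theorem}

When $T<S/\eps$ we call $T$ the \emph{lifetime} of the chain. By (c), its leading term $\theta/\eps$ depends neither on $D$ nor on the choice of ansatz.

\begin{theorem}\label{T2}
For a chain released from rest, with smallest gap $L$,
\begin{equation}\label{sharp}
\frac\pi2\le\theta\le\frac\pi2\min_{1\le k<N}\sqrt{\frac{k(N-k)}{\beta_k}} .
\end{equation}
The upper bound is an equality exactly when $\beta_k$ is proportional to $k(N-k)$. In addition, for every $N$,
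\begin{equation}\label{endbound}
\theta\le\frac\pi2\exp\Big(\frac{\pi^2}{2\beta_1}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let an equally spaced chain with spacing $L$ be released from rest, and take $S=3$ in Theorem \ref{T1}. Then
\begin{equation}\label{life}
T=\frac{e^{L/2}}{\sqrt\nu}\big(\theta_N+O(e^{-cL})\big)
\end{equation}
uniformly in $N\ge2$, where $\theta_N$ is the first positive zero of
\begin{equation}\label{fN}
f_N(s)=\frac2{N+1}\sum_{j=1}^N\sin^2\frac{j\pi}{N+1}\,\cos\Big(2s\cos\frac{j\pi}{N+1}\Big).
\end{equation}
The collision takes place in an end gap, and all other gaps stay above $L-C$ on $[0,T]$. Furthermore
\[
\frac\pi2=\theta_2\le\theta_N\le\theta_3=\frac\pi{\sqrt2},\qquad \theta_N=\frac{j_{1,1}}2+O\Big(\frac{16^N}{(2N)!}\Big),
\]
where $j_{1,1}\approx3.8317$ is the first positive zero of $J_1$.
\end{theorem}

Below, no constant depends on $N$, $L$ or $D$ unless we say so, and $D$ is always taken sufficiently large.

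\section{Force in a multi-kink configuration}

\subsection{Static configurations}

Let $y=\min_k y_k\ge D$ and write $\Phi=\Phi_a$. Put $a_0=-\infty$, $a_{N+1}=+\infty$ and $\sigma_0=-1$. On $[a_k,a_{k+1}]$ we have $\Phi=\sigma_k+\sum_jt_j$, where $t_j$ is $H_j$ minus its limit on that side of $a_j$. Since $|t_j|\le Ce^{-|x-a_j|}$,
\[
|t_kt_{k+1}|+\sum_{j\ne k,k+1}|t_j|\le Ce^{-y}
\]
on this interval, and the same holds with any $t_j$ replaced by $Q_j$.

The failure of $\Phi$ to solve the static equation is
\[
I=\Phi_{xx}-U'(\Phi)=\sum_jU'(H_j)-U'(\Phi).
\]
We have $U'(\sigma_k+p)+U'(\sigma_k+q)-U'(\sigma_k+p+q)=O(|pq|)$ and $\partial_{a_j}I=(U''(\Phi)-U''(H_j))Q_j$. Therefore
\begin{equation}\label{Ibound}
|I|+\sum_j|\partial_{a_j}I|\le Ce^{-y}.
\end{equation}

Let $x_k$ be the midpoint of the $k$th gap, with $x_0=-\infty$ and $x_N=+\infty$. Inside the cell $[x_{k-1},x_k]$ the tails of the other kinks add up to $O(e^{-y/2})$. Outside the cell, $|Q_k|$ has integral $O(e^{-y/2})$. Hence
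\begin{equation}\label{overlap}
\sum_{j\ne k}\big(|\la Q_j,Q_k\ra|+|\la Q_j',Q_k\ra|\big)+\int|\Phi-H_k|\,|Q_k|\le Ce^{-y/2}.
\end{equation}

The same two facts and \eqref{Ibound} give Manton's stress formula \cite{Manton},
\[
\la I,Q_k\ra=\int_{x_{k-1}}^{x_k}I\,\Phi_x+O(e^{-3y/2})=\Big[\tfrac12\Phi_x^2-U(\Phi)\Big]_{x_{k-1}}^{x_k}+O(e^{-3y/2}).
\]
At a finite midpoint $x_k$ we have $\Phi=\sigma_k(1-2\kappa e^{-y_k/2})+O(e^{-y})$ and $\Phi_x=O(e^{-y})$. Thus
\begin{equation}\label{force}
-\la I,Q_k\ra=M(B_k-B_{k-1})+O(e^{-3y/2}).
\end{equation}

We also need a weighted version of \eqref{gap}. Choose smooth $\chi_k$ with $\sum\chi_k^2=1$ and $|\chi_k'|\le C/D$, where $\chi_k$ passes to $\chi_{k+1}$ by a fixed profile on $|x-x_k|\le D/4$. Then $\chi_k=1$ for $|x-a_k|\le D/4$, and $|\Phi-H_k|\le Ce^{-D/4}$ on the support of $\chi_k$.

\begin{lemma}\label{coer}
There are $c_1,\alpha_0>0$, depending only on $U$, with the following property. If $g\in H^1$, $\la g,Q_k\ra=0$ for all $k$, and $\omega>0$ is bounded with $|\omega'|\le\alpha_0\omega$, then
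\[
\int\omega\big(g_x^2+U''(\Phi)g^2\big)\ge c_1\int\omega(g_x^2+g^2).
\]
\end{lemma}

\begin{proof}
Put $f=\sqrt\omega\,g$. Both integrals differ from the corresponding unweighted integrals of $f$ by $O(\alpha_0)\|f\|_{H^1}^2$. We have $\int f_x^2=\sum_k\int(\chi_kf)_x^2+O(D^{-2})\|f\|_2^2$. Applying \eqref{gap} to each $\chi_kf$ gives
\[
\int\big(f_x^2+U''(\Phi)f^2\big)\ge\frac c2\|f\|_{H^1}^2-C\sum_k\la\chi_kf,Q_k\ra^2 .
\]
By orthogonality,
\[
|\la\chi_kf,Q_k\ra|=\Big|\int\Big(\chi_k-\sqrt{\omega(a_k)/\omega}\Big)fQ_k\Big|\le C(\alpha_0+e^{-D/8})\int e^{-|x-a_k|/2}|f| .
\]
Since $\sum_ke^{-|x-a_k|/2}\le C$, the sum of the squares is at most $C(\alpha_0+e^{-D/8})^2\|f\|_2^2$. It is absorbed for small $\alpha_0$ and large $D$.
\end{proof}

\subsection{Positions of moving kinks}

We define the positions by
\begin{equation}\label{decomp}
\phi(t)=\Phi_{a(t)}+g(t),\qquad \la g,Q_k\ra=0\quad(1\le k\le N).
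\end{equation}
The Jacobian of these conditions with respect to $a$ is $\cM_{kj}=\la Q_j,Q_k\ra-\delta_{jk}\la g,Q_k'\ra$. By \eqref{overlap},
\begin{equation}\label{matrix}
\|\cM-M\,\mathrm{Id}\|_{\ell^\infty\to\ell^\infty}\le C(e^{-y/2}+\|g\|_\infty).
\end{equation}
A contraction argument in $\ell^\infty$ therefore gives \eqref{decomp} at $t=0$, with $|a_k(0)-a^0_k|\le C\eps^2$.

The solution of \eqref{field} keeps its $H^2\times H^1$ regularity as long as it is bounded. By the implicit function theorem, \eqref{decomp} persists with $a\in C^2$ as long as the gaps are large and $\|g\|_\infty$ is below a small constant $\delta_0$. Differentiating the constraints gives $(\cM a')_k=-\la\phi_t,Q_k\ra$. Hence
\begin{equation}\label{init}
|a_k(0)-a_k^0|+|a_k'(0)-v_k|+\|g(0)\|_{W^{1,\infty}}+\|g_t(0)\|_\infty\le C\eps^2 .
\end{equation}
The remainder satisfies
\begin{equation}\label{geq}
g_{tt}-g_{xx}+U'(\Phi+g)-U'(\Phi)=\sum_ja_j''Q_j+F,\qquad F=I-\sum_ja_j'^2Q_j',
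\end{equation}
and the constraints imply
\begin{equation}\label{orth}
\begin{split}
\la g_t,Q_k\ra&=a_k'\la g,Q_k'\ra,\\
\la g_{tt},Q_k\ra&=a_k''\la g,Q_k'\ra+2a_k'\la g_t,Q_k'\ra-a_k'^2\la g,Q_k''\ra .
\end{split}
\end{equation}

\subsection{Radiation and correction to the force}

For now let $T\in[0,S/\eps]$ be arbitrary, and put $R(t)=(T-t+e^{D/2})^{-1}$. Since $L\ge2D$, we have $\eps e^{D/2}\le1$. Thus
\begin{equation}\label{Rfacts}
R'=R^2,\qquad \frac{\eps}{S+1}\le R\le e^{-D/2}.
\end{equation}
We write $C_A$ for constants depending on $U,S,K$ and on the number $A$ below.

\begin{lemma}\label{rad}
Let $A\ge1$. Suppose that on $[0,T]$ the decomposition \eqref{decomp} holds, all gaps are at least $D$, and
\begin{equation}\label{hyp}
|a_k'|+\sqrt{B_k}\le AR\qquad\text{for all }k.
\end{equation}
If $D\ge D_1(U,S,K,A)$, then \eqref{law} holds with a constant $C_A$.
\end{lemma}

\begin{proof}
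Let $\fn=g^2+g_x^2+g_t^2$. For $x_*\in\mathbb R$ and a small $\alpha>0$, to be chosen depending only on $U$, define
\[
W=R^{-3}e^{-\alpha R|x-x_*|},\qquad \widehat W=(3+\alpha R|x-x_*|)W,\qquad Z(t)=\sup_{x_*}\int W\fn\,dx .
\]
Then
\begin{equation}\label{W}
W_t=-R\widehat W,\quad |W_x|\le\alpha RW,\quad |\widehat W_x|\le2\alpha R\widehat W,\quad \int W\le\int\widehat W=\frac{8}{\alpha R^{4}}.
\end{equation}
The function $Z$ is continuous, and $Z(0)\le C_A$ by \eqref{init} and \eqref{Rfacts}. We work on an interval $[0,t_1]$ on which $Z\le1/R$, and we show that $Z\le C_A$ there. For large $D$ we have $C_A<1/(2R)$, so by continuity the bound extends to $[0,T]$.

\emph{Step 1: the force.} Put $\zeta=(R^3Z)^{1/2}\le R$. Then $\|g\|_\infty+|\la g_t,Q_k'\ra|\le C\zeta$. We pair \eqref{geq} with $Q_k$ and use $-Q_k''+U''(H_k)Q_k=0$, $\la Q_k',Q_k\ra=0$, \eqref{overlap}, \eqref{force} and \eqref{orth}. Since $e^{-y/2}\le C_AR$, the result is
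\[
(\cM a'')_k=M(B_k-B_{k-1})+O\big(C_A(R^3+R\zeta)\big).
\]
Inverting $\cM$ by \eqref{matrix} gives
\begin{equation}\label{acc}
|a_k''|\le C_AR^2,\qquad |a_k''-B_k+B_{k-1}|\le C_A(R^3+R\zeta).
\end{equation}
Together with \eqref{Ibound}, this yields the pointwise bounds
\begin{equation}\label{F}
|F|\le C_AR^2,\qquad |F_t|\le C_AR^3 .
\end{equation}

\emph{Step 2: a local energy identity.} The velocity field $V=\sum_ka_k'\chi_k^2$ equals $a_k'$ for $|x-a_k|\le D/4$. Since $\Phi_t+V\Phi_x=\sum_k(V-a_k')Q_k$, we have
\begin{equation}\label{V}
|V|\le AR,\qquad |V_t|\le C_AR^2,\qquad |V_x|+|\Phi_t+V\Phi_x|\le C_AR/D .
\end{equation}
Define
\[
G=U(\Phi+g)-U(\Phi)-U'(\Phi)g,\qquad \fh=\tfrac12g_t^2+\tfrac12g_x^2+G+Vg_tg_x .
\]
Both $G$ and $G_\Phi=U'(\Phi+g)-U'(\Phi)-U''(\Phi)g$ are $O(g^2)$. Equation \eqref{geq} gives
\begin{equation}\label{identity}
\begin{split}
\partial_t(\fh-Fg)={}&\partial_x(g_tg_x)+V\partial_x\big(\tfrac12g_t^2+\tfrac12g_x^2-G\big)+V_tg_tg_x+G_\Phi(\Phi_t+V\Phi_x)\\
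&+\sum_ka_k''Q_k(g_t+Vg_x)+FVg_x-F_tg .
\end{split}
\end{equation}
We have $G=\frac12U''(\Phi)g^2+O(|g|^3)$, and both $g$ and $V$ are uniformly small. So Lemma \ref{coer} gives $c_0>0$, depending only on $U$, such that
\begin{equation}\label{pos}
\int W\fh\ge c_0\int W\fn,\qquad \int\widehat W\fh\ge c_0\int\widehat W\fn .
\end{equation}

\emph{Step 3: the energy estimate.} Let $\cE=\int W(\fh-Fg)$. By \eqref{W}, \eqref{F} and \eqref{pos}, the time derivative of the weight contributes to $\cE'$ at most
\[
-c_0R\int\widehat W\fn+C_AR^3\int\widehat W\fn^{1/2}.
\]
After integration by parts, \eqref{W} and \eqref{V} show that the first line of \eqref{identity} contributes at most $(\alpha+C_A/D)R\int W\fn$.

In the second line, every term except $\sum a_k''Q_kg_t$ is pointwise at most $C_AR^3\fn^{1/2}$. For that term we write $W=W(a_k)+(W-W(a_k))$. The first identity in \eqref{orth} and the bound $|W_x|\le\alpha RW$ give
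\[
\Big|\int WQ_kg_t\Big|\le C_AR\int e^{-|x-a_k|/2}\,W\fn^{1/2}.
\]
Hence the whole second line contributes at most $C_AR^3\int W\fn^{1/2}$.

By Cauchy--Schwarz and \eqref{W},
\[
C_AR^3\int\widehat W\fn^{1/2}\le\frac{c_0}4R\int\widehat W\fn+C_AR .
\]
We take $\alpha=c_0/4$ and $D$ large, and obtain
\[
\cE'\le-\frac{c_0}4R\int W\fn+C_AR .
\]
Likewise $|\int WFg|\le C_A(\int W\fn)^{1/2}$, so
\[
\frac{c_0}2\int W\fn-C_A\le\cE\le C\int W\fn+C_A .
\]
It follows that $\cE'\le R(C_A-c\,\cE)$, and hence $\cE\le C_A$ uniformly in $x_*$. Therefore $Z\le C_A$ and $\zeta\le C_AR^{3/2}$. Inserting this in Step 1 proves \eqref{law}.
\end{proof}

\section{Motion up to the first collision}

\subsection{Toda lattice with errors}

To verify \eqref{hyp} we use the slow time $s=\eps t$. Write $(\cC u)_k=2u_k-u_{k-1}-u_{k+1}$ and consider
\begin{equation}\label{chain}
u_k''=b_k:=\beta_k\exp\big(\gamma_ks+(\cC u)_k+E_k(s)\big),\qquad u_k(0)=u_k'(0)=0,
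\end{equation}
for $1\le k<N$. Here $u_0=u_N=b_0=b_N=0$, and the errors $E_k$ are continuous. Each $u_k$ is nonnegative, nondecreasing and convex.

Let $\tilde u,\tilde b$ be the solution with $E=0$. Then
\[
\tilde a_k(t)=a_k^0+v_kt+\tilde u_k(\eps t)-\tilde u_{k-1}(\eps t)
\]
solves \eqref{toda}. So $\tilde u$ exists exactly on $[0,\theta)$, and $\max_k\tilde b_k$ is unbounded there if $\theta<\infty$.

\begin{lemma}\label{universal}
For each $S\ge1$ there are $\delta_S\in(0,1]$ and $A_S\ge1$, independent of $N$, with the following property. If $u$ solves \eqref{chain} on $[0,s_*)$, with $s_*\le S$ and $|E_k|\le\delta_S$, then for all $k$
\[
b_k(s)\le\frac{A_S}{(s_*-s)^2},\qquad u_k'(s)\le\frac{A_S}{s_*-s}.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first. By shrinking $s_*$ and passing to the limit, we may assume that $u$ is $C^2$ on $[0,s_*]$.

\emph{Step 1: gaps that cannot collapse are never far apart.} Fix $k_0\in\{0,\dots,N\}$. Put $\Gamma=e^{2S+4}$ and
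\[
\psi(s)=\min_{0\le k\le N}\big(u_k(s)+(k-k_0)^2\big)-\tfrac12\Gamma s^2 .
\]
If the minimum is attained at $k$ with $0<k<N$, comparison with $k\pm1$ gives $(\cC u)_k\le2$, so $u_k''<\Gamma$. If $k\in\{0,N\}$, then $u_k''=0$. Thus at every point $\psi$ is touched from above by a function with negative second derivative, and so $\psi$ is concave. Since $\psi(0)=0$ and $\psi(s)\le u_{k_0}(s)=O(s^2)$, we get $\psi\le0$.

Put $\Gamma_1=\Gamma S^2/2$, and call $k$ \emph{good} if $u_k(s_*)\le\Gamma_1$. The indices $0$ and $N$ are good. The inequality $\psi(s_*)\le0$ shows that every index lies within $\sqrt{\Gamma_1}$ of a good one. So consecutive good indices differ by at most $\ell=2\sqrt{\Gamma_1}+2$. Because $u_{k\pm1}\ge0$, a good index satisfies
\[
b_k\le\Gamma_2:=e^{2S+2\Gamma_1+1}\quad\text{on }[0,s_*].
\]

\emph{Step 2: a maximum principle between good indices.} Let $k_1<k_2$ be consecutive good indices with $k_2-k_1\ge2$. Put $w_k=1+(k-k_1)(k_2-k)$. Then $1\le w_k\le\ell^2$ for $k_1\le k\le k_2$, and $\cC w=2$. The functions $z_k=\log b_k-E_k$ satisfy $z''=\cC b$.

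Write $r=s_*-s$, and let $\Lambda$ be the maximum of $r^2e^{z_k}/w_k$ over $k_1<k<k_2$ and $0\le s\le s_*$. Suppose $\Lambda>\Gamma_2S^2$. Then the maximum is attained at some $(k,s)$ with $0<s<s_*$, where $z_k''\le2r^{-2}$.

Take $\delta=\delta_S=1/(8\ell^2)$. At this point $b_k\ge e^{-\delta}\Lambda w_kr^{-2}$ and $b_{k\pm1}\le e^{\delta}\Lambda w_{k\pm1}r^{-2}$. The latter also holds when $k\pm1$ is good, since $\Gamma_2\le\Lambda r^{-2}$. Hence
\[
2\ge r^2z_k''\ge\Lambda\big(2e^{\delta}-4w_k\sinh\delta\big)\ge\Lambda ,
\]
which is a contradiction. The lemma follows with $A_S=e\,\ell^2\Gamma_2S^2$.
\end{proof}

In the other direction, a gap cannot collapse too quickly.

\begin{lemma}\label{slow}
Let $|E_k|\le1$ and $\rho\ge1$. If $b_k(s_1)\le\rho^2$ and $u_k'(s_1)\le\rho$ for some $k$, then $b_k(s)\le e^6\rho^2$ for $0\le s-s_1\le e^{-4}/\rho$, as long as the solution exists.
\end{lemma}

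\begin{proof}
The functions $u_{k\pm1}$ are nondecreasing. So on this interval $b_k\le e^6\rho^2$ as long as $u_k(s)-u_k(s_1)\le1$. Integrating twice gives $u_k(s)-u_k(s_1)\le e^{-4}+e^{-2}/2<1$, so that condition persists.
\end{proof}

\subsection{Control of the field until the collision}

We now prove parts (a) and (b) of Theorem \ref{T1}. Put
\[
A'=2A_S+2\nu,\qquad A=2\big(\sqrt{A'}+A'+2S+3\big).
\]
These depend only on $U$ and $S$. Suppose that the hypotheses of Lemma \ref{rad} hold on $[0,T]$ with this $A$. Define $b_k(s)=\eps^{-2}B_k(s/\eps)$, and define $u_k$ by $u_k''=b_k$ with zero initial data. Integrating \eqref{law} twice and using \eqref{init} gives
\begin{equation}\label{positions}
a_k(t)=a_k^0+v_kt+u_k(\eps t)-u_{k-1}(\eps t)+p_k(t).
\end{equation}
Since $t-t'\le1/R(t')$ and $\int_0^tR^{3/2}\le2R(t)^{1/2}$, the error satisfies
\begin{equation}\label{perr}
|p_k(t)|\le C_A\Big(\eps^2(1+t)+\int_0^t(t-t')R(t')^{5/2}dt'\Big)\le C_AR(t)^{1/2}.
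\end{equation}
Thus $u$ solves \eqref{chain} with $E_k=p_k-p_{k+1}$. For large $D$ we have $|E_k|\le C_Ae^{-D/4}\le\delta_S$.

Lemma \ref{universal} now gives $B_k\le A_S(T-t)^{-2}$. We also have $B_k\le\nu e^{-D}$. Since $R^{-2}\le2(T-t)^2+2e^D$, it follows that $B_k\le A'R^2$. Integrating \eqref{law} once gives
\[
|a_k'|\le2\eps+A'R+C_AR^{3/2}\le(2S+3+A')R .
\]
Therefore \eqref{hyp} holds with $A/2$ in place of $A$. Also $\|g\|_\infty\le\delta_0/2$ for large $D$.

Consider the final times $T'\le S/\eps$ for which the following hold: the decomposition exists on $[0,T']$, the gaps exceed $D$ on $[0,T')$, and \eqref{hyp} holds with $R$ built from $T'$. Small $T'$ qualify by \eqref{init}. Let $T$ be the supremum of these times. The bounds just proved are uniform, so the solution and the decomposition extend to $T$, and $T$ itself qualifies.

If $T<S/\eps$ and all gaps exceeded $D$ at time $T$, the improved bounds would allow a slightly larger final time. This proves (a), and Lemma \ref{rad} gives (b). From now on $A$ is fixed and we write $C$ for $C_A$.

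\subsection{Time of the collision}\label{time}

It remains to prove (c). Put
\[
s_{\rm F}=\eps T,\qquad s_{\rm T}=\min(\theta,S),\qquad s_*=\min(s_{\rm F},s_{\rm T}),\qquad r=s_*-s.
\]
At a collision of the field,
\begin{equation}\label{big}
\max_kb_k=e^{L-D}\ge e^{L/2}=\sqrt\nu/\eps .
\end{equation}
So Lemma \ref{slow}, with $s_1=0$ and $\rho=2$, shows that $s_*\ge e^{-4}/2$.

On $[0,s_*)$, Lemma \ref{universal} gives $b_k,\tilde b_k\le A_Sr^{-2}$, and \eqref{perr} gives $|E_k|\le C(\eps/r)^{1/2}$. Let $d=\max_k|u_k-\tilde u_k|$. Then
\[
|b_k-\tilde b_k|\le\max(b_k,\tilde b_k)\,|\log(b_k/\tilde b_k)|\le A_Sr^{-2}\big(4d+C(\eps/r)^{1/2}\big).
\]
Choose $q\ge1$ with $q(q+1)\ge8A_S$. For large $C'$, the function $h=C'\eps^{1/2}r^{-q}$ satisfies
\[
h''\ge A_Sr^{-2}\big(4h+C(\eps/r)^{1/2}\big),\qquad h(0)>0,\quad h'(0)>0 .
\]
Comparing the twice integrated inequalities gives $d\le h$.

Put $\tau=\eps^{1/(4q)}$ and $s_1=s_*-\tau>0$. On $[0,s_1]$ we obtain
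\begin{equation}\label{close}
d+\max_k|\log(b_k/\tilde b_k)|\le C\eps^{1/4}.
\end{equation}
In particular $b_k$ and $\tilde b_k$ agree there within a factor $2$, and hence so do $u_k'$ and $\tilde u_k'$.

Suppose that $\Delta=|s_{\rm F}-s_{\rm T}|>0$. Apply Lemma \ref{universal} to the solution with the later final time, and transfer the bounds to the other solution by \eqref{close}. The solution with the earlier final time then satisfies the hypotheses of Lemma \ref{slow} at $s_1$, for all $k$, with $\rho=C''/\Delta\ge1$.

If $\Delta\ge e^4C''\tau$, that lemma bounds all its $b_k$ by $e^6\rho^2\le\tau^{-2}\le\eps^{-1/2}$ up to time $s_*$. But $s_*<S$. So at $s_*$ either the Toda solution blows up or the field satisfies \eqref{big}, and both contradict this bound. Hence $\Delta\le C\tau$.

Finally, \eqref{positions}, \eqref{perr} and \eqref{close} give $|a_k-\tilde a_k|\le C\eps^{1/4}$ for $\eps t\le s_1$. This proves (c) with $c=1/(8q)$ and completes the proof of Theorem \ref{T1}. \qed

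\section{Configurations released from rest}

In this section $\gamma=0$. We study the exact lattice $E=0$ and drop the tildes. The solution is even in $s$ and satisfies
\begin{equation}\label{logb}
(\log b_k)''=(\cC b)_k,\qquad b_k(0)=\beta_k,\quad b_k'(0)=0 .
\end{equation}

We recall its determinant form \cite{Moser,KY}. Let $\mathsf J$ be the symmetric tridiagonal $N\times N$ matrix with zero diagonal and $\mathsf J_{k,k+1}=\sqrt{\beta_k}$. Its spectral measure $\mu$ at the first basis vector is an even probability measure on $[-2,2]$. Put
\[
\Delta_k(s)=\det\Big(\int\xi^{j+l}e^{is\xi}d\mu(\xi)\Big)_{0\le j,l<k},\qquad \Delta_0=1 .
\]
These functions are real and even. The last one, $\Delta_N$, is constant because $\operatorname{tr}\mathsf J=0$. Jacobi's determinant identity and the standard formula for $\mathsf J$ in terms of moments give
\[
\Delta_k\Delta_k''-\Delta_k'^2=-\Delta_{k+1}\Delta_{k-1},\qquad \beta_k=\frac{\Delta_{k+1}(0)\Delta_{k-1}(0)}{\Delta_k(0)^2}.
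\]
So $u_k=-\log(\Delta_k(s)/\Delta_k(0))$ solves \eqref{chain}. In particular
\begin{equation}\label{f}
e^{-u_1(s)}=f(s):=\int e^{is\xi}d\mu(\xi)\qquad(|s|<\theta).
\end{equation}

\subsection{Unequal spacing}

We prove Theorem \ref{T2}. Since $u_k''\le e^{2u_k}$, comparison with $-\log\cos s$ gives
\begin{equation}\label{cos}
u_k\le-\log\cos s,\qquad b_k\le\sec^2s\qquad(0\le s<\pi/2).
\end{equation}
Hence $\theta\ge\pi/2$.

For the upper bound, take a finite $\theta'<\theta$ and put $\omega=\pi/(2\theta')$. The functions
\[
b_k^*=k(N-k)\,\omega^2\sec^2(\omega s)
\]
satisfy $(\log b_k^*)''=(\cC b^*)_k=2\omega^2\sec^2(\omega s)>0$, and they blow up at $\pm\theta'$. So $b_k/b_k^*$ attains its maximum $\Lambda$ over all $k$ and $|s|<\theta'$. At the maximum,
\[
0\ge(\cC b)_k-(\cC b^*)_k\ge(\Lambda-1)(\cC b^*)_k .
\]
Thus $b\le b^*$. Setting $s=0$ and letting $\theta'\uparrow\theta$ proves \eqref{sharp}.

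Suppose that equality holds for some $k$. Taking $\theta'=\theta$, we have $b\le b^*$ with contact at $(k,0)$. Then $(\cC(b-b^*))_k\le0$ at $s=0$, which forces contact at $k\pm1$ and hence at every index. So $\beta_k$ is proportional to $k(N-k)$. Conversely, for such data the solution is $b^*$, and equality holds.

To prove \eqref{endbound}, note that $e^{2iz}f(z)$ is analytic and bounded by $1$ in the upper half plane. Also $f(iy)=\int\cosh(y\xi)\,d\mu\ge1$. The Poisson inequality for the logarithm of a bounded analytic function gives
\[
-2y\le\log|e^{-2y}f(iy)|\le\frac y\pi\int_{\mathbb R}\frac{\log|f(s)|}{s^2+y^2}\,ds .
\]
Since $|f|\le1$ on $\mathbb R$, letting $y\downarrow0$ and using \eqref{f} yields
\begin{equation}\label{poisson}
\int_0^\theta\frac{u_1(s)}{s^2}\,ds\le\pi .
\end{equation}
We may assume $\theta>\pi/2$. By \eqref{cos}, $b_1\ge\beta_1e^{-u_2}\ge\beta_1\cos s$ on $[0,\pi/2)$, so $u_1(\pi/2)\ge\beta_1$. Convexity then gives $u_1(s)\ge2\beta_1s/\pi$ for $s\ge\pi/2$. By \eqref{poisson}, $(2\beta_1/\pi)\log(2\theta/\pi)\le\pi$, which is \eqref{endbound}. \qed

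\medskip
Combining Theorems \ref{T1} and \ref{T2} has two consequences for the field.

First, suppose that an end gap exceeds the smallest gap $L$ by at most $\ell_0$. Choose $S$ larger than the right side of \eqref{endbound} with $\beta_1=e^{-\ell_0}$. Then for large $L$ the chain collides at a time comparable to $e^{L/2}$, with constants depending on $\ell_0$ but not on $N$ or the other gaps. Making the chain longer therefore cannot stabilize it.

Second, fix $N$ and the length $X=a_N^0-a_1^0$, and take $S=N$. The geometric mean of the bounds \eqref{sharp} gives
\begin{equation}\label{optimal}
T\le\big(1+O(e^{-cL})\big)\,\frac{\pi}{2\sqrt\nu}\,\big((N-1)!\big)^{\frac1{N-1}}\,e^{\frac{X}{2(N-1)}},
\end{equation}
where the error constants now depend on $N$. The Toda lifetime attains this bound exactly when
\[
y_k^0=\text{const}-\log\big(k(N-k)\big),
\]
and for these gaps \eqref{optimal} is an asymptotic equality. So the longest-lived chain has the same profile as the kink clusters of \cite{JL1,JL2}.

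\subsection{Equal spacing}

We prove Theorem \ref{T3}. Now $\beta_k=1$. The matrix $\mathsf J$ has eigenvalues $2\cos\frac{j\pi}{N+1}$ with weights $\frac2{N+1}\sin^2\frac{j\pi}{N+1}$, so $f=f_N$. For $N=2$ and $N=3$ the solutions are $b_1=\sec^2s$ and $b_1=b_2=\sec^2(s/\sqrt2)$, which agree with the theorem. Let $N\ge4$ and $n=\lfloor N/2\rfloor$. By symmetry, $b_k=b_{N-k}$.

\emph{Step 1: the gaps are ordered.} Suppose that $b$ and $\hat b$ both solve \eqref{logb} on a range of indices, with the same initial data. Put $z_k=\sigma_k\log(b_k/\hat b_k)$ and $d_k=\sigma_k(b_k-\hat b_k)$. On this range $d_k$ is a positive multiple of $z_k$, and
\begin{equation}\label{coop}
z_k''=2d_k+d_{k-1}+d_{k+1},\qquad z_k(0)=z_k'(0)=0 .
\end{equation}
A linear system of this form with nonnegative coefficients and nonnegative forcing has a nonnegative solution, by Picard iteration.

Take first $\hat b\equiv1$ and $1\le k\le n$. Then $d_0=1$. If $N$ is even, $d_{n+1}=d_{n-1}$, and if $N$ is odd, $d_{n+1}=-d_n$. In both cases the coefficients in \eqref{coop} remain nonnegative. So for $k\le n$ we have $b_k\ge1$ when $k$ is odd and $b_k\le1$ when $k$ is even.

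If $n\ge3$, take next $\hat b_k=b_{k+2}$ and $1\le k\le n-2$. Then $d_0=b_2>0$. If $N$ is even, $d_{n-1}=0$. If $N$ is odd, $d_{n-1}=\sigma_{n-1}(b_{n-1}-b_n)\ge0$ by the first comparison. Hence, among the indices up to $n$,
\begin{equation}\label{order}
b_1\ge b_3\ge b_5\ge\dots\ge1\ge\dots\ge b_4\ge b_2 .
\end{equation}
Counting from the nearer end, odd gaps close and even gaps open.

\emph{Step 2: the collision time.} We have $(\log b_1)''=2b_1-b_2\ge b_1$. Comparison with $\sec^2(s/\sqrt2)$ gives $\theta\le\pi/\sqrt2$. By \eqref{order}, $b_1=-(\log f_N)''$ must be unbounded as $s\uparrow\theta$, so $f_N(\theta)=0$. Since $f_N>0$ on $[0,\theta)$, we have $\theta=\theta_N$. As $\theta_N<3$, Theorem \ref{T1} gives \eqref{life}.

\emph{Step 3: only the ends collapse.} We claim that $b_k\le C$ on $[0,\theta)$ for $2\le k\le N-2$, with an absolute constant $C$. By \eqref{order}, it suffices to bound $b_3$ when $N\ge6$. For $z=\log(b_1/b_3)\ge0$, equation \eqref{coop} gives
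\[
z''\ge2b_1(1-e^{-z})+b_2 .
\]
By \eqref{cos}, $b_2\ge e^{-u_1-u_3}\ge\cos^21$ on $[0,1]$. So $z\ge\frac12\cos^21$ on $[1,\theta)$. There we have $z''\ge2c_2b_1$, with an absolute constant $c_2\in(0,1)$.

Since $(\log b_1)''\le2b_1$, the function $z-c_2\log b_1$ is convex on $[1,\theta)$. Its value and slope at $s=1$ are bounded below, by \eqref{cos}. Therefore $z\ge c_2\log b_1-C$, and Lemma \ref{universal} gives
\[
b_3\le Cb_1^{1-c_2}\le C(\theta-s)^{-2+2c_2}.
\]
Integrating twice bounds $u_3$, and then $b_3\le e^{2u_3}\le C$. This proves the claim.

For the field, \eqref{close} transfers the bounds on $b_k$ and $u_k'$ up to the time $s_1$ of Section \ref{time}. Lemma \ref{slow} extends the bound on $b_k$ over the remaining interval, whose length is $O(\tau)$. Thus $y_k\ge L-C>D$ on $[0,T]$ for $2\le k\le N-2$, and the collision is in an end gap.

\emph{Step 4: long chains.} The moment $(\mathsf J^{2j})_{11}$ counts Dyck paths of length $2j$ and height less than $N$. It equals the Catalan number $\frac{(2j)!}{j!(j+1)!}$ for $j<N$, and it always lies between $0$ and $4^j$. Since
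\[
\frac{J_1(2s)}s=\sum_{j\ge0}\frac{(-1)^js^{2j}}{j!\,(j+1)!},
\]
we obtain, for $0\le s\le2$,
\[
\Big|f_N(s)-\frac{J_1(2s)}s\Big|\le\sum_{j\ge N}\frac{16^j}{(2j)!}\le C\frac{16^N}{(2N)!}.
\]
The first positive zero of $J_1(2s)/s$ is $j_{1,1}/2<2$, and it is simple. The asymptotic formula for $\theta_N$ follows. \qed

\section{Conclusion}

In this article we have shown that a dilute chain of $\mathbb Z(2)$ kinks behaves as an attractive Toda lattice until its first collision, however many kinks it contains. This proves that an equally spaced chain released from rest first collides at its boundary, as argued in \cite{Mandal}, and it gives the time. For a long $\phi^4$ chain with large spacing, in physical units,
\[
T\simeq\frac{j_{1,1}}{2\sqrt{12}}\,\frac{e^{mL/2}}m\approx0.553\,\frac{e^{mL/2}}m .
\]
Equal spacing is far from optimal. The ratio of the sharp bound \eqref{optimal} to the lifetime of the equally spaced chain of the same length tends, as $L\to\infty$, to $\frac{\pi}{2\theta_N}((N-1)!)^{1/(N-1)}$. For large $N$ this is about $0.30\,N$.

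Our analysis stops when two neighbours are a fixed number of kink widths apart. It does not describe their subsequent capture or annihilation. Whether the radiation from that event destroys the rest of the chain, as suggested in \cite{Mandal}, is not settled here.

\end{document}
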